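\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{pr}[thm]{Problem}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Fin}{\wp^{<\omega}(\mathbb{N})}
\newcommand{\dn}{\mathord{\downarrow}}
\DeclareMathOperator{\Id}{Id}

\begin{document}
\title{On obstructions to scattered algebraic lattices and convex geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An algebraic lattice is order-scattered if it has no chain of the type of the rationals. We prove that this property is characterized by exactly four obstructions in the semilattice of compact elements. Three of them were known, and were conjectured to suffice. The fourth, $\Theta$, comes from a convex geometry on the binary tree. In contrast, a list of obstructions to topological scatteredness requires continuum many members, and order-scattered algebraic convex geometries already witness this.
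\end{abstract}
\maketitle

\section{Introduction}

A closure system $(X,\phi)$ is a \emph{convex geometry} if the empty set is closed and the \emph{anti-exchange axiom} holds: for every closed set $A$ and all $x,y\notin A$,
\[
\phi(A\cup\{x\})=\phi(A\cup\{y\})\ \text{ implies }\ x=y.
\]
The geometry is \emph{algebraic} if $\phi$ is finitary. Its closed sets then form an algebraic lattice. Such a lattice is determined by the join-semilattice of its compact elements, so one may try to recognize its properties by forbidding subsemilattices, or \emph{obstructions}. We do so for the property of being \emph{order-scattered}, that is, of having no chain of the order type $\eta$ of $\Q$.

Pouzet and Zaguia \cite{PZ} showed that the ideals of a poset $P$ form an order-scattered poset iff neither $\Q$ nor a certain poset $\Omega(\eta)$ is a subposet of $P$. When subposets are replaced by join-subsemilattices, the semilattice $\Fin$ of finite sets of integers has to be forbidden as well. Chakir and Pouzet asked whether these three obstructions suffice \cite[Question 2]{CP1}, and this appears as Conjecture 9.2 in \cite{AP}. They proved it for modular algebraic lattices \cite{CP0}, and they proved the analogous statement for well-founded algebraic lattices \cite{CP2}. Adaricheva and Pouzet settled a further case.

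\begin{thm}\cite[Theorem 9.7]{AP}\label{AP}
Suppose that a join-semilattice $P$ with $0$ is embeddable, as a join-semilattice, into a product of finitely many chains. Then its lattice of ideals is order-scattered iff $P$ is order-scattered and has no join-subsemilattice isomorphic to $\Omega(\eta)$.
\end{thm}

They asked for an extension to finite order-dimension \cite[Problem 9.8]{AP}, and named the conjecture for algebraic convex geometries as their goal. We show that the conjecture is false, even for convex geometries, and that exactly one obstruction was missing. It is the semilattice $\Theta$ defined in section \ref{theta}.

\begin{thm}\label{main}
An algebraic lattice is order-scattered iff its semilattice of compact elements is order-scattered and has no join-subsemilattice isomorphic to $\Fin$, to $\Omega(\eta)$ or to $\Theta$. None of these four conditions can be omitted, even for algebraic convex geometries.
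\end{thm}

The proof is in section \ref{order}, after a description in section \ref{omega} of the semilattices containing $\Omega(\eta)$. Unlike the proof of Theorem \ref{AP}, it uses no partition theorem. Since $\Theta$ has independent subsets of every finite size, it follows that Theorem \ref{AP} holds for all semilattices of finite breadth, and in particular for those of finite order-dimension (Corollary \ref{breadth}).

An algebraic lattice is also a compact space. Order and topological scatteredness coincide for distributive algebraic lattices \cite{Mis}, and also for lattices of relatively convex sets and in finite join-dimension \cite[Theorems 5.1 and 9.4]{AP}. Problem 4.2 of \cite{AP} asks whether they coincide for all algebraic convex geometries. In section \ref{top} we show that they do not, and that Theorem \ref{main} has no topological analogue.

\begin{thm}\label{maintop}
There are $2^{\aleph_0}$ algebraic convex geometries, each order-scattered but not topologically scattered, such that a semilattice embeddable into the semilattices of compact elements of two of them has only countably many ideals. The least size of a list of obstructions to topological scatteredness of algebraic lattices is $2^{\aleph_0}$.
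\end{thm}

\section{Preliminaries}

By a \emph{semilattice} we mean a join-semilattice with a least element $0$. An \emph{embedding} is a one-to-one map preserving binary joins, and we write $Q\leq_\vee P$ if $Q$ has an embedding into $P$. Two semilattices are \emph{equimorphic} if each embeds into the other. The ideals of $P$ form an algebraic lattice $\Id P$ whose semilattice of compact elements is isomorphic to $P$, and every algebraic lattice is of this form. For $I\in\Id P$ and $x\in P$, the ideal generated by $I\cup\{x\}$ is
\[
I\vee x:=\dn\{u\vee x: u\in I\}.
\]
If $f$ embeds $Q$ into $P$, then $I\mapsto\dn f(I)$ is an order-embedding of $\Id Q$ into $\Id P$.

The lattice $\Id P$ is a closed subspace of $2^P$. It is \emph{topologically scattered} if each of its non-empty subsets has an isolated point. When $P$ is countable this means that $\Id P$ is countable, by the Cantor--Bendixson theorem. If $\phi$ is a finitary closure operator on $X$ and $P$ is the semilattice of finitely generated closed sets, then $C\mapsto\{A\in P:A\subseteq C\}$ is an isomorphism and a homeomorphism from the lattice $Cl(X,\phi)\subseteq 2^X$ of closed sets onto $\Id P$. We identify the two.

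A \emph{list of obstructions} to a property of algebraic lattices is a set $\mathbb B$ of semilattices such that, for every semilattice $P$, the lattice $\Id P$ has the property iff no member of $\mathbb B$ embeds into $P$.

A subset of $P$ is \emph{independent} if none of its elements belongs to the ideal generated by the others. There is an infinite independent subset iff $\Fin\leq_\vee P$. We say that $P$ has \emph{finite breadth} if the sizes of its independent subsets have a finite bound. Similarly, in a closure system, $Y$ is independent if $y\notin\phi(Y\setminus\{y\})$ for all $y\in Y$. For finitary $\phi$, the independent subsets of $X$ and of the semilattice of compact elements have the same possible sizes. Indeed, an independent family $(A_i)$ of compact elements gives an independent set if we pick one point in each $A_i\setminus\phi(\bigcup_{j\neq i}A_j)$; conversely, take closures of singletons.

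Let $D_n:=\{i/2^n:0\leq i<2^n\}$ and $D:=\bigcup_nD_n$. Then
\[
\Omega(\eta):=\{(n,r):n\in\N,\ r\in D_n\},
\]
with joins computed coordinatewise.

Let $T$ be the set of finite words over $\{0,1\}$. We write $s\sqsubseteq t$ if $s$ is a prefix of $t$, we denote by $s\sqcap t$ the longest common prefix of $s$ and $t$, and we set $T_s:=\{t:s\sqsubseteq t\}$. We use two linear orders on $T$.
\begin{itemize}
\item The order $\leq_\eta$ puts $T_{s0}$ before $s$ and $s$ before $T_{s1}$, for every $s$. It has type $\eta$, and each $T_s$ is an interval.
\item The order $\leq_\omega$ compares words by length, and words of equal length by $\leq_\eta$. It has type $\omega$ and extends $\sqsubseteq$.
\end{itemize}
If $y\leq_\eta t$ and $s=y\sqcap t$, then $y\in T_{s0}\cup\{s\}$ and $t\in\{s\}\cup T_{s1}$. Since the sets $T_s$ are intervals,
\begin{equation}\label{mono}
y\leq_\eta t\leq_\eta t'\quad\text{implies}\quad T_{y\sqcap t}\subseteq T_{y\sqcap t'}.
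\end{equation}
The terms \emph{largest} and \emph{maximum}, applied to words, refer to $\leq_\eta$.

\section{The semilattice $\Omega(\eta)$ and quotients by an ideal}\label{omega}

For an ideal $I$ of $P$, let $P/I:=\{I\vee x:x\in P\}$, ordered by inclusion.

\begin{prop}\label{quot}
The following properties are equivalent for a semilattice $P$.
\begin{enumerate}[(i)]
\item $P$ is not order-scattered, or $\Omega(\eta)\leq_\vee P$;
\item $P/I$ is not order-scattered for some ideal $I$.
\end{enumerate}
\end{prop}

\begin{proof}
$(i)\Rightarrow(ii)$. If $P$ is not order-scattered, take $I:=\{0\}$. If $f$ embeds $\Omega(\eta)$ into $P$, take $I:=\dn\{f(m,0):m\in\N\}$. For $r\in D_n$ we have $I\vee f(n,r)=\dn\{f(m,r):m\geq n\}$. This ideal depends only on $r$, and it increases strictly with $r$.

$(ii)\Rightarrow(i)$. Choose $y_r\in P$, for $r\in D$, so that $I\vee y_r$ increases strictly with $r$. Suppose first that $I\subseteq\dn(u\vee y_r)$ for some $u\in I$ and $r\in D$. Then $I\vee y_{r'}=\dn(u\vee y_r\vee y_{r'})$ for all $r'>r$, and $P$ is not order-scattered.

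Otherwise, we can choose $u_0\leq u_1\leq\cdots$ in $I$ so that, for every $n$:
\begin{enumerate}[(a)]
\item $y_r\leq u_n\vee y_{r'}$ whenever $r\leq r'$ in $D_n$;
\item $u_{n+1}\not\leq u_n\vee y_r$ whenever $r\in D_n$.
\end{enumerate}
Indeed, each term is subject to finitely many requirements, and each of these is met by all sufficiently large elements of $I$. Set $f(n,r):=u_n\vee y_r$. By (a), $f$ preserves joins. Suppose that $f(m,r)=f(n,r')$ with $m\leq n$. Then $I\vee y_r=I\vee y_{r'}$, so $r=r'$. If $m<n$, then $u_{m+1}\leq u_n\leq u_m\vee y_r$, contrary to (b). Hence $f$ is an embedding.
\end{proof}

\section{The semilattice $\Theta$ as an obstruction in algebraic convex geometries}\label{theta}

\begin{df}
For $Y\subseteq T$, let $\phi(Y)$ be the set of words $y$ for which there are $t,z\in Y$ with
\begin{equation}\label{rule}
y\leq_\eta t,\qquad y\leq_\omega z,\qquad z\in T_{y\sqcap t}.
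\end{equation}
We denote by $\Theta$ the set of finite $A\subseteq T$ such that $\phi(A)=A$, ordered by inclusion.
\end{df}

Without the third condition in \eqref{rule} we would get the convex geometry of the bichain $(T,\leq_\omega,\leq_\eta)$, whose semilattice of compact elements is equimorphic to $\Omega(\eta)$ by \cite[Theorem 8.3]{AP}.

By \eqref{mono}, the word $t$ in \eqref{rule} may be replaced by any larger word of $Y$. Thus, if $Y$ has a maximum $m$, we may always take $t=m$, and $m$ is also the maximum of $\phi(Y)$.

\begin{prop}\label{geometry}
The pair $(T,\phi)$ is an algebraic convex geometry, $\Theta$ is its semilattice of compact elements, and $\Id\Theta$ is not order-scattered.
\end{prop}

\begin{proof}
Clearly $\phi$ is increasing, isotone and finitary, and $\phi(\emptyset)=\emptyset$. It suffices to check idempotence on a finite set $F$, with maximum $m$. Let $y\in\phi(\phi(F))$. Then $y\leq_\eta m$, and $y\leq_\omega z'$ for some $z'\in\phi(F)\cap T_{y\sqcap m}$. In turn, $z'\leq_\omega z$ for some $z\in F\cap T_{z'\sqcap m}$. Both $z'$ and $m$ lie in $T_{y\sqcap m}$, so $z$ does too. Hence $y\in\phi(F)$.

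Let $A$ be closed, let $x,y\notin A$, and suppose that $\phi(A\cup\{x\})=\phi(A\cup\{y\})$. Then $\phi(F\cup\{x\})=\phi(F\cup\{y\})$ for some finite $F\subseteq A$. The sets $F\cup\{x\}$ and $F\cup\{y\}$ have the same maximum $m$. If $m\notin F$, then $x=m=y$. If $m\in F$, apply \eqref{rule} with $t=m$ to $y\in\phi(F\cup\{x\})$. Since $y\notin\phi(F)$, we must have $z=x$, so $y\leq_\omega x$. By symmetry $x=y$.

As $\leq_\omega$ has type $\omega$, finite sets have finite closures. So the compact elements are the finite closed sets. Finally, every initial segment of $(T,\leq_\eta)$ is closed.
\end{proof}

\begin{prop}\label{indep}
The semilattice $\Theta$ has independent subsets of every finite size, but no infinite independent subset.
\end{prop}

\begin{proof}
Fix $k$ and let $y_i:=1^i0^{2(k-i)}$ for $i<k$. For $i<j$ we have $y_i<_\eta y_j$, $y_j<_\omega y_i$ and $y_i\sqcap y_j=1^i$. Suppose that \eqref{rule} holds with $y=y_i$, $t=y_j$, $z=y_l$ and $j,l\neq i$. The first condition gives $j>i$, the third then gives $l>i$, and the second fails. So $\{y_i:i<k\}$ is independent.

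Suppose that $Y\subseteq T$ is infinite and independent. If $y<_\omega z$ in $Y$, then $z<_\eta y$, since otherwise $y\in\phi(\{z\})$. Hence the $\leq_\omega$-first word $t$ of $Y$ is its maximum. As $t$ has finitely many prefixes, there are $y<_\omega z$ in $Y\setminus\{t\}$ with $y\sqcap t=z\sqcap t$. Then $y\in\phi(\{t,z\})$, a contradiction.
\end{proof}

\begin{prop}\label{noomega}
The semilattice $\Theta$ is order-scattered, and $\Omega(\eta)\not\leq_\vee\Theta$.
\end{prop}

\begin{proof}
We show that property (ii) of Proposition \ref{quot} fails. Let $I$ be a closed set, let $F$ be finite, and let $C:=\phi(I\cup F)$. Let $N$ be the finite set of words $y$ such that $y\leq_\omega z$ for some $z\in F$.

\begin{claim}\label{cmax}
If $C\setminus I$ is infinite, then the maximum of $F$ is larger than every word of $I$, and so it is the maximum of $C$.
\end{claim}
Take $y\in C\setminus(I\cup N)$, and $t,z\in I\cup F$ satisfying \eqref{rule}. Since $y\notin N$, we have $z\in I$. If some word of $I$ were at least $t$, then \eqref{mono} would give $y\in\phi(I)=I$. So $t$ is larger than every word of $I$, and $t\in F$.

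\begin{claim}\label{cfin}
If $I$ has a maximum $m$, then, as $F$ varies, the sets $C$ fall into finitely many classes modulo finite sets.
\end{claim}
We may suppose that $C\setminus I$ is infinite. Let $t$ be the maximum of $F$, so that $m<_\eta t$. Let $s:=m\sqcap t$ and
\[
E_s:=\{y\in T_{s0}\cup\{s\}: y\leq_\omega z\text{ for some }z\in I\cap T_s\}.
\]
Every $y\in E_s$ satisfies $y\leq_\eta t$ and $y\sqcap t=s$, so $E_s\subseteq C$.

Conversely, let $y\in C\setminus(I\cup N)$. Then $y\leq_\eta t$, and $y\leq_\omega z$ for some $z\in I\cap T_{y\sqcap t}$. From $z\leq_\eta m<_\eta t$ we get $m\in T_{y\sqcap t}$, and hence $y\sqcap t\sqsubseteq s$. If $y\notin T_s$, then $y<_\eta m$ and $y\sqcap m=y\sqcap t$, since $m$ and $t$ lie in the interval $T_s$. This gives $y\in\phi(\{m,z\})\subseteq I$, which is excluded. Therefore $y\in T_s$, so $y\sqcap t=s$ and $y\in E_s$.

We have shown that $I\cup E_s\subseteq C\subseteq I\cup E_s\cup N$. The claim follows, because $s$ is one of the finitely many prefixes of $m$.

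\smallskip
Now suppose that $C_q=\phi(I\cup F_q)$, for $q\in\Q$, is a strictly increasing family with each $F_q$ finite. For $q<r$, the set $C_r\setminus C_q$ is infinite and $C_r=\phi(C_q\cup F_r)$. By Claim \ref{cmax}, applied with $C_0$ in place of $I$, the set $C_1$ has a maximum. The sets $C_r$ with $r>1$ then contradict Claim \ref{cfin}, applied with $C_1$ in place of $I$.
\end{proof}

Propositions \ref{geometry}, \ref{indep} and \ref{noomega} refute the conjecture discussed in the introduction.

\section{Order-scattered algebraic lattices}\label{order}

Fix a semilattice $P$ and a strictly increasing family $(I_q)_{q\in\Q}$ of its ideals.

\begin{df}
A triple $(a,b,c)$ of rationals with $a<b<c$ is \emph{bounded} if $I_b\subseteq I_a\vee x$ for some $x\in I_c$. Otherwise it is \emph{unbounded}.
\end{df}

This is a local form of the notion of a non-separating chain of ideals, due to Chakir and Pouzet \cite[Section 3]{CP2}. The proof of Lemma \ref{A} is theirs, and the recursive choice of elements in Lemma \ref{C} adapts a device from their treatment of descending chains.

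We consider two conditions, each required for all rationals $u<v$:
\begin{enumerate}
\item[(A)] there is a bounded triple $(a,b,c)$ with $u<a$ and $c<v$;
\item[(B)] there is an unbounded triple $(u,a,c)$ with $c<v$.
\end{enumerate}

\begin{lm}\label{A}
If {\rm (A)} fails, then $\Fin\leq_\vee P$.
\end{lm}

\begin{proof}
Take $q_0>q_1>\cdots$ in an open interval containing no bounded triple. For $n\geq1$, the triple $(q_{n+1},q_n,q_0)$ is unbounded, so we can choose inductively
\[
x_n\in I_{q_n}\setminus\bigl(I_{q_{n+1}}\vee(x_1\vee\dots\vee x_{n-1})\bigr).
\]
The ideal removed here contains every $x_m$ with $m\neq n$. So the $x_n$ form an infinite independent set.
\end{proof}

\begin{lm}\label{B}
If {\rm (B)} fails, then $P$ is not order-scattered or $\Omega(\eta)\leq_\vee P$.
\end{lm}

\begin{proof}
Let $u<v$ be such that all triples $(u,a,c)$ with $c<v$ are bounded. The interval $(u,v)$ contains a copy of every countable chain. So it contains rationals $a_q<c_q$, for $q\in\Q$, such that $c_q<a_r$ whenever $q<r$. Choose $x_q\in I_{c_q}$ with $I_{a_q}\subseteq I_u\vee x_q$. Since $I_u\vee x_q\subseteq I_{c_q}$, the ideals $I_u\vee x_q$ form a chain of type $\eta$ in $P/I_u$. Apply Proposition \ref{quot}.
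\end{proof}

\begin{lm}\label{C}
If {\rm (A)} and {\rm (B)} hold, then $\Theta\leq_\vee P$.
\end{lm}

\begin{proof}
We first choose, by induction on the length of $s\in T$, rationals $u_s<a_s<b_s<c_s<v_s$ such that
\begin{gather*}
(u_s,a_s,v_s)\text{ is unbounded},\qquad (a_s,b_s,c_s)\text{ is bounded},\\
u_{s0}=a_s,\quad v_{s0}<b_s,\qquad u_{s1}=c_s,\quad v_{s1}<v_s.
\end{gather*}
At each step, $u_s$ and a strict upper bound for $v_s$ are prescribed; for the empty word, choose them arbitrarily. Condition (B) gives an unbounded triple $(u_s,a,v_s)$ respecting this bound. Condition (A) gives a bounded triple $(a_s,b_s,c_s)$ inside $(a,v_s)$. Since $I_a\subseteq I_{a_s}$, the triple $(u_s,a_s,v_s)$ is unbounded too.

By construction, $[u_z,v_z]$ is contained in $[a_s,b_s)$ if $z\in T_{s0}$, and in $[c_s,v_s)$ if $z\in T_{s1}$.

\begin{claim}\label{cpos}
If $z<_\eta y$, then $c_z<b_y$. If moreover $z\notin T_y$, then $c_z\leq u_y$.
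\end{claim}
Let $s:=z\sqcap y$. If $y=s$, then $z\in T_{y0}$ and $c_z<b_y$. Otherwise $y\in T_{s1}$ and $z\in T_{s0}\cup\{s\}$, so $c_z\leq c_s\leq u_y<b_y$.

\begin{claim}\label{cp}
There are elements $p(y)\in I_{c_y}$, for $y\in T$, such that:
\begin{enumerate}
\item $p(y)\notin I_{b_y}$ and $I_{b_y}\subseteq I_{a_y}\vee p(y)$;
\item $p(z)\leq p(y)$ whenever $z<_\omega y$ and $z<_\eta y$;
\item $p(z)\leq p(s)\vee p(y)$ whenever $y,z\in T_{s0}$ and $z<_\omega y$;
\item $p(y)\notin I_{u_s}\vee\bigvee\{p(z):z\in T_s,\ z<_\omega y\}$ whenever $y\in T_{s0}$.
\end{enumerate}
\end{claim}
We define $p(y)$ by recursion along $\leq_\omega$. For a given $y$, only finitely many words $s$ and $z$ occur above, and all of them are $<_\omega y$. So there are finitely many requirements on $p(y)$, and each remains true when $p(y)$ is increased. It therefore suffices to meet each one separately by an element of $I_{c_y}$, and to take the join.

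For (1), use that $I_{b_y}\neq I_{c_y}$ and that $(a_y,b_y,c_y)$ is bounded. For (2), the element $p(z)$ belongs to $I_{c_y}$ by Claim \ref{cpos}. In (3) and (4) we have $y\in T_{s0}$, so $I_{a_s}\subseteq I_{c_y}$. For (3), we have $p(z)\in I_{b_s}\subseteq I_{a_s}\vee p(s)$, hence $p(z)\leq p(s)\vee w$ for some $w\in I_{a_s}$. For (4), the finite join which occurs there is an element $x$ of $I_{v_s}$. Since $(u_s,a_s,v_s)$ is unbounded, some $w\in I_{a_s}$ lies outside $I_{u_s}\vee x$.

\smallskip
For a finite set $F\subseteq T$, put $f(F):=\bigvee\{p(z):z\in F\}$.

\begin{claim}\label{ciff}
For every $y\in T$, we have $p(y)\leq f(F)$ iff $y\in\phi(F)$.
\end{claim}
Suppose that $t,z\in F$ satisfy \eqref{rule}, and let $s:=y\sqcap t$. Since $s\leq_\eta t$ and $s\leq_\omega t$, item (2) gives $p(s)\leq p(t)$. This settles the case $y=s$. If $y\leq_\eta z$, then $p(y)\leq p(z)$, again by (2). In the remaining case, $y\in T_{s0}$, $z\in T_s$ and $z<_\eta y$. Hence $z\in T_{s0}$ and $y<_\omega z$. By (3), with $y$ and $z$ exchanged, $p(y)\leq p(s)\vee p(z)\leq f(F)$.

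Conversely, suppose that $y\notin\phi(F)$. If all words of $F$ are $<_\eta y$, then $f(F)\in I_{b_y}$ by Claim \ref{cpos}, whereas $p(y)\notin I_{b_y}$. Otherwise the maximum $t$ of $F$ satisfies $y\leq_\eta t$. Let $s:=y\sqcap t$. As $y\notin\phi(F)$, every $z\in F\cap T_s$ satisfies $z<_\omega y$. In particular $s\leq_\omega t<_\omega y$, so $y\neq s$ and $y\in T_{s0}$. Every $z\in F\setminus T_s$ precedes the interval $T_s$, because $z\leq_\eta t$; for such $z$, Claim \ref{cpos} gives $p(z)\in I_{u_s}$. Thus $f(F)$ belongs to the ideal in (4), and $p(y)$ does not. So $p(y)\not\leq f(F)$.

\smallskip
By Claim \ref{ciff}, $f(\phi(F))=f(F)$ for every finite $F$. Hence, for $A,B\in\Theta$,
\[
f(A\vee B)=f(\phi(A\cup B))=f(A\cup B)=f(A)\vee f(B).
\]
By the same claim, $A=\{y:p(y)\leq f(A)\}$ for $A\in\Theta$. So $f$ is an embedding of $\Theta$ into $P$.
\end{proof}

We write $1+\eta$ for the chain of non-negative rationals. It embeds into a semilattice $P$ iff $P$ is not order-scattered.

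\begin{lm}\label{antichain}
None of $1+\eta$, $\Fin$, $\Omega(\eta)$, $\Theta$ embeds into another one.
\end{lm}

\begin{proof}
The last three are not chains, and their principal ideals are finite. This settles all pairs involving $1+\eta$. Independent subsets of $\Omega(\eta)$ have at most two elements, so neither $\Fin$ nor $\Theta$ embeds into $\Omega(\eta)$. By Propositions \ref{indep} and \ref{noomega}, neither $\Fin$ nor $\Omega(\eta)$ embeds into $\Theta$.

Finally, a join-subsemilattice of $\Fin$ either contains a copy of $\Fin$ or is well-quasi-ordered \cite{CP2} (see also \cite[Theorem 9.3]{AP}). Both $\Omega(\eta)$ and $\Theta$ omit $\Fin$. They have the infinite antichains $\{(n,2^{-n}):n\geq1\}$ and $\{\{0^n\}:n\geq1\}$ respectively. So neither embeds into $\Fin$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Each of the four semilattices of Lemma \ref{antichain} has a chain of ideals of type $\eta$. This is clear for $1+\eta$ and for $\Fin$, and it follows from Propositions \ref{quot} and \ref{geometry} for the other two. So $\Id P$ is not order-scattered if one of them embeds into $P$. Conversely, if $\Id P$ contains a strictly increasing family $(I_q)_{q\in\Q}$, then one of Lemmas \ref{A}, \ref{B} and \ref{C} applies.

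Each of the four is equimorphic to the semilattice of compact elements of an algebraic convex geometry: take, in order, the initial segments of $\Q$, all subsets of $\N$, the geometry of the bichain $(T,\leq_\omega,\leq_\eta)$, and $(T,\phi)$. By Lemma \ref{antichain}, each of these geometries violates exactly one of the four conditions.
\end{proof}

\begin{cor}
Every list of obstructions to order-scatteredness contains semilattices equimorphic to each of $1+\eta$, $\Fin$, $\Omega(\eta)$ and $\Theta$. In particular, its least possible size is four.
\end{cor}

\begin{proof}
Let $S$ be one of the four. Some member $B$ of the list embeds into $S$. Since $\Id B$ is not order-scattered, one of the four embeds into $B$. By Lemma \ref{antichain} it must be $S$.
\end{proof}

\begin{cor}\label{breadth}
Let $P$ be a semilattice of finite breadth, for instance one of finite order-dimension. Then $\Id P$ is order-scattered iff $P$ is order-scattered and $\Omega(\eta)\not\leq_\vee P$.
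\end{cor}

\begin{proof}
By Proposition \ref{indep}, neither $\Theta$ nor $\Fin$ embeds into a semilattice of finite breadth. An independent set of size $k$ generates a copy of the power set of a $k$-element set, which has order-dimension $k$ \cite{Tr}. So finite order-dimension implies finite breadth.
\end{proof}

\section{Topologically scattered convex geometries}\label{top}

The binary tree is a familiar source of algebraic lattices which are not topologically scattered; see \cite{PSZ}. We turn it into a convex geometry by a rule in the spirit of Schreier families, in which the size of a set is compared with a position.

Enumerate $T$ as $t_0<_\omega t_1<_\omega\cdots$, and let $A_n:=\{t_j:j<n\}$. A \emph{subtree} is a subset of $T$ closed under prefixes, and a \emph{branch} is an infinite subtree totally ordered by $\sqsubseteq$. The \emph{width} of a subtree is the supremum of the sizes of its $\sqsubseteq$-antichains. A subtree of width $w<\infty$ has at most $w$ maximal chains, so it is the union of a finite set and finitely many branches.

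\begin{df}
Let $g:\N\to\N$ be non-decreasing, with $g(0)\geq2$. A subtree $C$ is \emph{$g$-closed} if, for every $n$, it contains $t_n$ as soon as it contains a $\sqsubseteq$-antichain of $g(n)$ words $t_j$ with $j>n$.
\end{df}

The $g$-closed sets are stable under intersections and directed unions, and the empty set is $g$-closed. Let $\psi_g$ be the associated finitary closure operator, and let $S_g$ be its semilattice of compact elements.

\begin{lm}\label{facts}
\begin{enumerate}
\item If $C$ is $g$-closed, then so is $C\cup A_n$, for every $n$.
\item If $E$ is a subtree of width less than $g(n)$, then $E\cup A_n$ is $g$-closed.
\item A $g$-closed set which contains $g(n)$ distinct branches contains $t_n$.
\item A $g$-closed set other than $T$ has finite width.
\end{enumerate}
\end{lm}

\begin{proof}
In (1) and (2), the rule for $t_k$ is trivial when $k<n$. When $k\geq n$, its premise involves only words of $C$, respectively of $E$, and $g(k)\geq g(n)$. For (3), pick sufficiently long words of equal length, one on each branch. For (4), a $g$-closed set omitting $t_n$ has width less than $n+g(n)$.
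\end{proof}

By (1) each $A_n$ is $g$-closed, so $S_g$ consists of the finite $g$-closed sets.

\begin{prop}\label{Sg}
The pair $(T,\psi_g)$ is an algebraic convex geometry which is order-scattered and not topologically scattered.
\end{prop}

\begin{proof}
Let $C$ be $g$-closed. By Lemma \ref{facts}(1), every $y\in\psi_g(C\cup\{x\})\setminus C$ satisfies $y\leq_\omega x$. The anti-exchange axiom follows.

Let $b(C)\in\N\cup\{\infty\}$ be the number of branches contained in $C$. By Lemma \ref{facts}(4), if $C\subseteq C'$ are $g$-closed and $C'\setminus C$ is infinite, then $b(C)<b(C')$. A chain of type $\eta$ would thus give a strictly increasing map from $\Q$ to $\N\cup\{\infty\}$, which is impossible.

Finally, every branch is $g$-closed, and the branches form a Cantor set in $2^T$.
\end{proof}

This answers Problem 4.2 of \cite{AP} in the negative. If $g$ is constant equal to $2$, independent sets have at most two elements: among three pairwise incomparable words, the $\leq_\omega$-first is in the closure of the other two. So the answer is negative already in finite breadth.

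When $g$ is unbounded, every subsemilattice of $S_g$ with uncountably many ideals retains infinitely many values of $g$, up to a constant factor.

\begin{prop}\label{rates}
Let $Q$ be a semilattice with uncountably many ideals which embeds into both $S_g$ and $S_{g'}$, where $g$ is unbounded. Then there is an integer $m$ such that, for arbitrarily large values $k$ of $g$, some value $k'$ of $g'$ satisfies $k/m\leq k'\leq mk$.
\end{prop}

\begin{proof}
Let $f:Q\to S_g$ and $f':Q\to S_{g'}$ be embeddings. For $I\in\Id Q$, let $C_I:=\bigcup_{x\in I}f(x)$. This set is $g$-closed, and
\begin{equation}\label{recover}
x\in I\quad\text{iff}\quad f(x)\subseteq C_I.
\end{equation}
In particular $I\mapsto C_I$ is one-to-one, and $C_I\neq T$ when $I\neq Q$. If $J$ is the join of a non-empty family $\mathcal F$ of ideals, then $C_J=\psi_g(\bigcup_{I\in\mathcal F}C_I)$. Define $C'_I$ from $f'$ in the same way.

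By Lemma \ref{facts}(4), there are $m\geq 1$ and an uncountable set $\mathcal W$ of ideals such that $C_I$ and $C'_I$ have width at most $m$ for all $I\in\mathcal W$. Let $Z$ be the set of words which belong to $C_I$ for all but countably many $I\in\mathcal W$, and define $Z'$ likewise. After removing countably many ideals from $\mathcal W$, we have $Z\subseteq C_I$ and $Z'\subseteq C'_I$ for all $I\in\mathcal W$.

\begin{claim}\label{cbranch}
If $\mathcal V\subseteq\mathcal W$ is uncountable, then infinitely many branches are contained in at least one $C_I$ with $I\in\mathcal V$. The same holds for the sets $C'_I$.
\end{claim}
Each $C_I$ is the union of a finite set and finitely many branches. If only finitely many branches occurred, there would be only countably many sets $C_I$ with $I\in\mathcal V$.

\smallskip
For $x\in Q$, put
\[
\gamma(x):=\max\bigl(\{1\}\cup\{g(n):t_n\in f(x)\setminus Z\}\bigr),
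\]
and define $\gamma'(x)$ in the same way from $g'$, $f'$ and $Z'$.

\begin{claim}\label{cgamma}
For every $x\in Q$, we have $\gamma'(x)\leq m\gamma(x)$ and $\gamma(x)\leq m\gamma'(x)$.
\end{claim}
By symmetry it suffices to prove the first inequality. Let $t_n\in f'(x)\setminus Z'$. The set $\mathcal V:=\{I\in\mathcal W:t_n\notin C'_I\}$ is uncountable. By Claim \ref{cbranch}, there is a non-empty $\mathcal F\subseteq\mathcal V$ with $|\mathcal F|\leq\gamma(x)$ such that $\bigcup_{I\in\mathcal F}C_I$ contains $\gamma(x)$ distinct branches. Let $J$ be the join of $\mathcal F$. Then $C_J$ contains $Z$, and it contains $f(x)\setminus Z$ by Lemma \ref{facts}(3). So $x\in J$ by \eqref{recover}.

It follows that $t_n\in C'_J=\psi_{g'}(E)$, where $E:=\bigcup_{I\in\mathcal F}C'_I$. But $t_n\notin E\cup A_n$, so $E\cup A_n$ is not $g'$-closed. By Lemma \ref{facts}(2), $g'(n)$ is at most the width of $E$, which is at most $m\gamma(x)$.

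\smallskip
By Claim \ref{cbranch} and Lemma \ref{facts}(4), $C_Q=T$, so every word belongs to some $f(x)$. The set $T\setminus Z$ is infinite, since $Z$ has finite width. As $g$ is non-decreasing and unbounded, $\gamma$ is unbounded. Whenever $\gamma(x)>m$, Claim \ref{cgamma} gives $\gamma'(x)>1$. Then $k:=\gamma(x)$ and $k':=\gamma'(x)$ are values of $g$ and $g'$ as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{maintop}]
Let $\mathcal A$ be a family of $2^{\aleph_0}$ infinite subsets of $\{2,3,\dots\}$ with pairwise finite intersections. For $X\in\mathcal A$, let $g_X$ be the increasing enumeration of $\{i!:i\in X\}$. For distinct $i,j\geq2$, one of $i!/j!$ and $j!/i!$ is at least $\max(i,j)$. So the conclusion of Proposition \ref{rates} fails for $g_X$ and $g_{X'}$ whenever $X\neq X'$. Together with Proposition \ref{Sg}, this shows that the geometries $(T,\psi_{g_X})$ have the stated properties.

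Let $\mathbb B$ be a list of obstructions to topological scatteredness. Each $S_{g_X}$ contains a copy of some $B\in\mathbb B$. This $B$ is countable and $\Id B$ is not topologically scattered, so $B$ has uncountably many ideals. Hence distinct sets $X$ require distinct members $B$, and $|\mathbb B|\geq2^{\aleph_0}$.

It remains to see that the countable semilattices with uncountably many ideals form a list of obstructions; up to isomorphism there are at most $2^{\aleph_0}$ of them. If such a semilattice $Q$ embeds into $P$, we may assume that the embedding preserves $0$. Taking preimages then maps $\Id P$ continuously onto $\Id Q$. A Hausdorff continuous image of a compact scattered space is scattered \cite{PS}, so $\Id P$ is not topologically scattered.

Conversely, let $O_\emptyset$ be a non-empty subset of $\Id P$ with no isolated point. Given a non-empty relatively open subset $O_s$ of $O_\emptyset$, choose $x_s\in P$ belonging to some but not all members of $O_s$. Set $O_{s1}:=\{I\in O_s:x_s\in I\}$ and $O_{s0}:=O_s\setminus O_{s1}$. By compactness, for each branch $\beta$ there is an ideal $I_\beta$ of $P$ such that, for all $s\in\beta$, we have $x_s\in I_\beta$ iff $s1\in\beta$. These ideals have distinct traces on the countable subsemilattice generated by $0$ and the $x_s$. So this subsemilattice has uncountably many ideals.
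\end{proof}

Chakir and Pouzet \cite[Question 1]{CP1} asked whether, for each countable order type $\alpha$, there is a finite list of obstructions to the absence of a chain isomorphic to the chain $I(\alpha)$ of initial segments of $\alpha$. If $\alpha$ is not scattered, a complete lattice contains $I(\alpha)$ iff it contains $\Q$, so Theorem \ref{main} gives a positive answer. We have not treated the remaining types.

\begin{pr}
Is there such a finite list for every countable scattered order type $\alpha$?
\end{pr}

\end{document}
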